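\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Prob}{\mathtt{Pr}(\R)}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Spectral convergence of Gaussian matrix-valued processes]{A short proof of the
convergence of the spectral distribution of Gaussian matrix-valued processes}
\author{Claude}
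\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaramillo, Pardo and P\'erez proved that the empirical spectral measures of a symmetric
Gaussian matrix-valued process converge to a deterministic path, described by a time-changed
Burgers' equation. We give a short and self-contained proof of their theorem. One Gaussian
integration by parts, performed at the end point of a characteristic line, controls both the
mean and the fluctuations of the Cauchy transform. The limit, its evolution equation and the
uniqueness statements are all derived from the identity that results. We use no stochastic
calculus, concentration inequality or tightness criterion on path space, and we assume no
limit theorem for random matrices. The convergence is obtained almost surely, and requires of
the entries only that their paths be continuous.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X(t);t\ge0)$ be a centered Gaussian process with covariance function $R$ and variance
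$v(t):=R(t,t)$, and let $\{X_{i,j};1\le i\le j\}$ be independent copies of $X$. Given
deterministic real symmetric $n\times n$ matrices $A^{(n)}$, define symmetric matrices
$Y^{(n)}(t)$ by
\[
Y^{(n)}_{i,j}(t):=A^{(n)}_{i,j}+\sqrt{\frac{1+\delta_{i,j}}{n}}\,X_{i,j}(t),
\qquad 1\le i\le j\le n.
\]
For a symmetric matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$ we write
$L_M:=\frac1n\sum_j\delta_{\lambda_j}$. Our object is the process
$\mu^{(n)}_t:=L_{Y^{(n)}(t)}$, regarded as an element of $\Cc(\R_+,\Prob)$. Here $\Prob$ is the
set of probability measures on $\R$ with the weak topology, and paths converge when they do so
uniformly on compact intervals. For a finite measure $\rho$ we put
\[
\Ip{\rho,f}:=\int f\,\ud\rho,\qquad
G_\rho(z):=\int\frac{\rho(\ud x)}{x-z},\qquad z\in\C_+:=\{\im z>0\}.
\]

The limit of $\mu^{(n)}$ was found by Rogers and Shi \cite{RoSh} and by C\'epa and L\'epingle
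\cite{CeLe} when $X$ is a Brownian motion, and by Pardo, P\'erez and P\'erez-Abreu \cite{PPP}
when $X$ is a fractional Brownian motion with Hurst index $H>1/2$. These works start from a
stochastic equation for the eigenvalues. Jaramillo, Pardo and P\'erez \cite{JPP} treated a class
of covariances which includes every $H\in(0,1)$. They establish an It\^o formula for the extended
Skorokhod integral, check that it applies to eigenvalues, prove tightness, and show by Malliavin
duality that the stochastic integral vanishes in the limit.

A shorter strategy, and the closest to ours, appears in the work of Song, Yao and Yuan
\cite{SYY} (see also their survey \cite{Survey}) and of Song, Xiao and Yuan \cite{SXY}, on
related models without the matrices $A^{(n)}$. Compactness in path space is deduced from the
Hoffman--Wielandt inequality and the H\"older regularity of the entries, and the limit is
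identified at each time by quoting Wigner's theorem. For general $A^{(n)}$ one would quote
Pastur's theorem \cite{Pa72} instead. Its short Gaussian proof \cite{Pa05} derives an approximate
equation for the mean of the Cauchy transform, bounds the variance by the Poincar\'e inequality,
and then analyzes the limiting equation. The evolution of the limit and the uniqueness statements
would still have to be added.

In this note the limit theorem at a fixed time comes from a single estimate. If $W$ is a matrix
from the Gaussian orthogonal ensemble (GOE) with variance parameter $\tau$, and
$\im w\ge2+2\tau$, then for every real symmetric $A$,
\begin{equation}\label{eq:key}
\E\Big[\big|G_{L_{A+W}}(w-\tau m)-m\big|^2\Big]\le\frac{4}{n^2},
\qquad\text{where } m:=G_{L_A}(w).
\end{equation}
The number $m$ is explicit, so there is no fixed point equation to solve and no stability
analysis. The error is measured from $m$ and not from the mean, so no separate variance bound is
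needed. In the limit, \eqref{eq:key} becomes the identity \eqref{eq:flow} below, which gives
Burgers' equation by a Taylor expansion and uniqueness by a scalar linear differential equation.
Uniformity in time follows from the law of large numbers.

The ideas behind these steps have precedents. Bounding moments of a resolvent trace in terms of
themselves through integration by parts goes back at least to Khorunzhy, Khoruzhenko and Pastur
\cite{KKP}. It is carried much further by He, Knowles and Rosenthal \cite{HKR}, where it is
followed by a stability step. The map $w\mapsto w-\tau G_\nu(w)$ is the characteristic flow of
Burgers' equation and the inverse of Biane's subordination function \cite{Bi}. Characteristics
are the classical route to uniqueness for this equation, and they are used dynamically to
estimate resolvents by von Soosten and Warzel \cite{vSW}, among others. The comparison of two
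times in Section \ref{sec:equi} is adapted from \cite{JPP,SYY}. Our contribution is the
arrangement around \eqref{eq:key}, which lets us prove everything from textbook facts.

We work under the following conditions, of which the second plays no role in the convergence.
\begin{itemize}
\item[\textbf{(C)}] $X$ has continuous paths and $\E[\sup_{t\le T}X(t)^2]<\infty$ for all $T>0$.
\item[\textbf{(V)}] $v$ is continuous on $\R_+$, continuously differentiable on $(0,\infty)$,
and $\int_0^1|v'(s)|\,\ud s<\infty$.
\end{itemize}

\begin{Theorem}\label{thm:main}
Suppose that \textbf{(C)} holds and that $L_{A^{(n)}}$ converges weakly to $\nu\in\Prob$.
\begin{enumerate}
\item[(a)] There is exactly one function $F_\tau(z)$, differentiable in $\tau\ge0$ and analytic
in $z\in\C_+$, such that
\begin{equation}\label{eq:burgers}
\partial_\tau F_\tau(z)=F_\tau(z)\,\partial_zF_\tau(z),\qquad F_0=G_\nu.
\end{equation}
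\item[(b)] Almost surely, $\mu^{(n)}$ converges in $\Cc(\R_+,\Prob)$ to a deterministic path
$\mu$, whose Cauchy transform is $G_{\mu_t}=F_{R(t,t)}$.
\item[(c)] Suppose also that \textbf{(V)} holds. If $f\in\Cc^2(\R)$ is $\mu_0$-integrable and
$f',f''$ are bounded, then for all $t\ge0$ the function $f$ is $\mu_t$-integrable and
\begin{equation}\label{eq:weak}
\Ip{\mu_t,f}=\Ip{\mu_0,f}+\frac12\int_0^t\int_{\R^2}\frac{f'(x)-f'(y)}{x-y}\,
\mu_s(\ud x)\mu_s(\ud y)\,v'(s)\,\ud s,
\end{equation}
the quotient being $f''(x)$ when $x=y$. No other continuous path starting from $\mu_0$ satisfies
\eqref{eq:weak} for all bounded $f\in\Cc^3(\R)$ with three bounded derivatives.
\end{enumerate}
\end{Theorem}

This contains \cite[Theorem 1.1]{JPP}, which asserts convergence in law under two hypotheses,
(H1) and (H2). Among other things, (H1) requires that $v$ and $R(\cdot,t)$ be continuous on
$\R_+$, that $v$ be continuously differentiable on $(0,\infty)$, and that $v'$ have finitely many
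zeros in each interval $(0,T]$. Then $v$ is monotone near $0$, and \textbf{(V)} follows.
Hypothesis (H2) is the bound $\E|X(t)-X(s)|^2\le\kappa|t-s|^\gamma$ for some $\kappa,\gamma>0$
and all $s,t>0$, which extends to $s=0$ by continuity. As $X$ is Gaussian, we get
$\E|X(t)-X(s)|^p\le C_p|t-s|^{p\gamma/2}$ for all $p\ge2$. When $p\gamma>2$, Kolmogorov's
criterion \cite[Theorem I.2.1]{RY} provides a continuous version with
$\sup_{t\le T}|X(t)|\in L^p$, which is \textbf{(C)}. (By Fernique's theorem, the moment bound in
\textbf{(C)} is in fact automatic for a continuous Gaussian process.)

In \cite{JPP} the symbol $\mu_0^{(n)}$ stands for both $L_{Y^{(n)}(0)}$ and $L_{A^{(n)}}$, so
that $R(0,0)=0$ is implicit, and then $\mu_0=\nu$. We allow $R(0,0)>0$. In that case the correct
initial datum in \eqref{eq:burgers} is $G_\nu$ and not $G_{\mu_0}$, but the convergence
hypothesis may be placed on either sequence; see Remark \ref{rem:initial}.

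The theorem applies to fractional Brownian motion for every $H\in(0,1)$, with $v(t)=t^{2H}$. When
$\nu=\delta_0$, identity \eqref{eq:flow} with $\sigma=0$ reads $\tau F_\tau^2+zF_\tau+1=0$, and
so $\mu_t$ is the semicircle law with variance $R(t,t)$.

Section \ref{sec:prelim} collects the standard facts that we use. In Section \ref{sec:evol} we
prove \eqref{eq:key} and construct $F$. Section \ref{sec:equi} compares nearby times, and Section
\ref{sec:conv} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries on Cauchy transforms and Gaussian matrices}\label{sec:prelim}

For a positive measure $\rho$ of mass at most one, the definition of $G_\rho$ gives
\begin{equation}\label{eq:basic}
|G_\rho(z)|\le\frac1{\im z},\qquad
|G_\rho(z)-G_\rho(z')|\le\frac{|z-z'|}{\im z\,\im z'},\qquad
\lim_{y\to\infty}-\ii y\,G_\rho(\ii y)=\rho(\R).
\end{equation}
By Stieltjes inversion and the identity theorem, $\rho$ is determined by the values of $G_\rho$
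on any set with an accumulation point in $\C_+$. By Helly's theorem, every sequence in $\Prob$
has a subsequence converging vaguely to a measure of mass at most one. Along it the Cauchy
transforms converge pointwise, and the convergence is weak if the limit has mass one (see
\cite[Section 2.4]{AGZ}). These facts and \eqref{eq:basic} show that weak convergence in $\Prob$
is equivalent to pointwise convergence of Cauchy transforms, and also to convergence in the metric
\[
d(\rho,\rho'):=\sup_{1\le y\le2}|G_\rho(\ii y)-G_{\rho'}(\ii y)|.
\]
The topology of $\Cc(\R_+,\Prob)$ is the compact-open topology, so we may describe it using $d$.

We write $\tr:=\frac1n\mathrm{Tr}$ and $\|\cdot\|$ for the operator norm, so that
$|\tr M|\le\|M\|$ for every matrix $M$. If $M$ is real symmetric, its resolvent $(M-z)^{-1}$ is a
symmetric matrix of norm at most $1/\im z$, and $G_{L_M}(z)=\tr(M-z)^{-1}$.

A random symmetric $n\times n$ matrix $W$ is said to be $\mathrm{GOE}(\tau)$, for $\tau\ge0$, if
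its entries $W_{i,j}$, $i\le j$, are independent centered Gaussian variables with variances
$(1+\delta_{i,j})\tau/n$. Thus $Y^{(n)}(t)-A^{(n)}$ is $\mathrm{GOE}(v(t))$. Let $\partial_{i,j}$
be the derivative in the direction $e_ie_j^{\top}+e_je_i^{\top}$. One-dimensional Gaussian
integration by parts gives, for all $i,j$ and every bounded smooth $\Phi$ with bounded gradient,
\begin{equation}\label{eq:ibp}
\E[W_{i,j}\Phi(W)]=\frac\tau n\,\E[\partial_{i,j}\Phi(W)].
\end{equation}

\section{Evolution of the spectral measure with the variance}\label{sec:evol}

\begin{Lemma}\label{lem:key}
Estimate \eqref{eq:key} holds for every real symmetric $n\times n$ matrix $A$, every
$\mathrm{GOE}(\tau)$ matrix $W$ and every $w$ with $\im w\ge2+2\tau$.
\end{Lemma}

\begin{proof}
Put
\[
B:=(A-w)^{-1},\qquad m=\tr B,\qquad Q:=(A+W-w+\tau m)^{-1},\qquad h:=\tr Q-m.
\]
We have $\tau|m|\le\tau\|B\|\le\frac12$. Hence $\im(w-\tau m)\ge1$ and $\|Q\|\le1$. The resolvent
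identity $Q-B=-B(W+\tau m)Q$ yields
\begin{equation}\label{eq:h}
h=-\tr(WQB)-\tau m\tr(QB).
\end{equation}
Since $\partial_{i,j}Q=-Q(e_ie_j^\top+e_je_i^\top)Q$ and $Q$ is symmetric,
\[
\partial_{i,j}(QB)_{j,i}=-Q_{j,j}(QB)_{i,i}-Q_{i,j}(QB)_{j,i},\qquad
\partial_{i,j}\bar h=-\frac2n(\bar Q^2)_{i,j}.
\]
Apply \eqref{eq:ibp} to $\Phi=\bar h\,(QB)_{j,i}$, sum over all $i,j$ and divide by $n$:
\[
-\E\big[\bar h\tr(WQB)\big]
=\tau\,\E\Big[\bar h\tr Q\,\tr(QB)+\frac1n\bar h\tr(Q^2B)+\frac2{n^2}\tr(\bar Q^2QB)\Big].
\]
Now multiply \eqref{eq:h} by $\bar h$ and take expectations. The terms containing $\tr(QB)$
combine through $\tr Q-m=h$, and we obtain
\[
\E|h|^2=\tau\,\E\Big[|h|^2\tr(QB)+\frac1n\bar h\tr(Q^2B)+\frac2{n^2}\tr(\bar Q^2QB)\Big].
\]
Each of the three traces, multiplied by $\tau$, has modulus at most $\frac12$. Therefore
$x:=n(\E|h|^2)^{1/2}$ satisfies $x^2\le\frac12x^2+\frac12x+1$, which forces $x\le2$.
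\end{proof}

\begin{Proposition}\label{prop:fixed}
Suppose that $L_{A^{(n)}}\to\nu\in\Prob$ weakly. There is a continuous path
$(\nu_\tau;\tau\ge0)$ in $\Prob$ such that $L_{A^{(n)}+W^{(n)}}\to\nu_\tau$ almost surely, for
any $\mathrm{GOE}(\tau)$ matrices $W^{(n)}$ defined on a common probability space. The functions
$F_\tau:=G_{\nu_\tau}$ solve \eqref{eq:burgers}, and for all $\sigma,\tau\ge0$,
\begin{equation}\label{eq:flow}
F_\tau(z)=F_\sigma\big(z+(\tau-\sigma)F_\tau(z)\big)\qquad\text{if }\ \im z>\sqrt{|\tau-\sigma|}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $S_\tau:=\{\ii y: y\in\Q,\ y\ge2+2\tau\}$. The bound in \eqref{eq:key} is summable in $n$, so
almost surely the error in \eqref{eq:key} tends to zero for every $w\in S_\tau$. Moreover
$G_{L_{A^{(n)}}}(w)\to G_\nu(w)$. By the Lipschitz bound in \eqref{eq:basic}, it follows that
almost surely every vague limit point $\rho$ of $L_{A^{(n)}+W^{(n)}}$ satisfies
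\begin{equation}\label{eq:char}
G_\rho\big(w-\tau G_\nu(w)\big)=G_\nu(w),\qquad w\in S_\tau.
\end{equation}
The Lipschitz constant of $\tau G_\nu$ on $S_\tau$ is less than one. Hence
$w\mapsto w-\tau G_\nu(w)$ is continuous and injective there, and its image has no isolated
points. So \eqref{eq:char} has at most one solution $\rho$, which we call $\nu_\tau$; it has one
by Helly's theorem. By \eqref{eq:char} and \eqref{eq:basic},
$G_\rho(\ii y)-G_\nu(\ii y)=O(y^{-3})$ as $\ii y\to\infty$ in $S_\tau$, so $\nu_\tau$ has mass
one. This proves the convergence, and clearly $\nu_0=\nu$.

Both sides of \eqref{eq:flow} are analytic on the stated half-plane, because
$|F_\tau(z)|\le1/\im z$ keeps the argument of $F_\sigma$ in $\C_+$. At the points
$z=w-\tau G_\nu(w)$ with $w\in S_{\sigma+\tau}$, both sides equal $G_\nu(w)$, by \eqref{eq:char}
applied to $\tau$ and to $\sigma$. These points accumulate in the half-plane, and
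\eqref{eq:flow} follows.

Finally, fix $\sigma\ge0$ and $z\in\C_+$, and let $\tau\to\sigma$. As $F_\tau(z)$ is bounded, the
Taylor expansion of $F_\sigma$ at $z$ turns \eqref{eq:flow} into
\[
F_\tau(z)-F_\sigma(z)=(\tau-\sigma)F_\tau(z)\,\partial_zF_\sigma(z)+O(|\tau-\sigma|^2).
\]
This shows first that $F_\tau(z)\to F_\sigma(z)$, so that $\nu_\tau$ is continuous in $\tau$.
Dividing by $\tau-\sigma$ then gives \eqref{eq:burgers}.
\end{proof}

\begin{Remark}\label{rem:initial}
If $\tau:=R(0,0)>0$ and we assume only that $\mu_0^{(n)}$ converges in probability to a fixed
$\mu_0\in\Prob$, then $L_{A^{(n)}}$ still converges weakly. Indeed, by Lemma \ref{lem:key}, any
vague limit point $\rho$ of $L_{A^{(n)}}$ satisfies $G_\rho(w)=G_{\mu_0}(w-\tau G_\rho(w))$ for
$w\in S_\tau$. By \eqref{eq:basic}, the map $m\mapsto G_{\mu_0}(w-\tau m)$ has Lipschitz constant
less than one on $\{|m|\le1/\im w\}$. So $\rho$ is unique, and it has mass one as above.
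\end{Remark}

\section{Equicontinuity of the family $\{\mu^{(n)};n\ge1\}$}\label{sec:equi}

\begin{Proposition}\label{prop:equi}
Under \textbf{(C)}, each $\mu^{(n)}$ is continuous and, almost surely, for every $T\in\N$,
\[
\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \sup_{s,t\le T,\ |t-s|\le1/k}
d\big(\mu^{(n)}_t,\mu^{(n)}_s\big)=0.
\]
\end{Proposition}

\begin{proof}
For real symmetric $M,M'$ and $\im z\ge1$, the resolvent identity and the Cauchy--Schwarz
inequality give
\[
|G_{L_M}(z)-G_{L_{M'}}(z)|^2=\big|\tr\big[(M'-M)(M'-z)^{-1}(M-z)^{-1}\big]\big|^2
\le\tr\big[(M'-M)^2\big].
\]
Consequently
\[
d\big(\mu^{(n)}_t,\mu^{(n)}_s\big)^2\le\frac2{n^2}\sum_{1\le i\le j\le n}
\big(X_{i,j}(t)-X_{i,j}(s)\big)^2,
\]
and $\mu^{(n)}$ is continuous. Let $\omega_{i,j}(k)$ be the supremum of
$|X_{i,j}(t)-X_{i,j}(s)|$ over $s,t\le T$ with $|t-s|\le1/k$. By the strong law of large numbers,
$\frac2{n^2}\sum_{i\le j\le n}\omega_{i,j}(k)^2\to\E[\omega_{1,1}(k)^2]$ almost surely. This limit
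tends to zero as $k\to\infty$, by \textbf{(C)} and dominated convergence.
\end{proof}

\section{Convergence of the empirical measures and characterization of the limit}\label{sec:conv}

From now on $\nu_\tau$ and $F_\tau$ are those of Proposition \ref{prop:fixed}. Both uniqueness
assertions of Theorem \ref{thm:main} rest on the next result, which we prove last. Note that $v$
need not be monotone.

\begin{Proposition}\label{prop:unique}
Let $v:\R_+\to\R_+$ be any function satisfying \textbf{(V)}. Let $U_t(z)$ be analytic in
$z\in\C_+$, continuous in $t\ge0$ and differentiable in $t>0$, with
\begin{equation}\label{eq:U}
\partial_tU_t(z)=v'(t)\,U_t(z)\,\partial_zU_t(z),\qquad U_0=F_{v(0)}.
\end{equation}
Then $U_t=F_{v(t)}$ for all $t\ge0$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Existence is part of Proposition \ref{prop:fixed}. Uniqueness is Proposition
\ref{prop:unique} for the function $t\mapsto t$.

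(b) By \textbf{(C)} the variance $v$ is continuous, hence so is $\mu_t:=\nu_{v(t)}$. By
Proposition \ref{prop:fixed}, almost surely $\mu^{(n)}_s\to\mu_s$ for all rational $s\ge0$. For
$t\le T$ and $s:=\lfloor kt\rfloor/k$, write
\[
d\big(\mu^{(n)}_t,\mu_t\big)\le d\big(\mu^{(n)}_t,\mu^{(n)}_s\big)
+d\big(\mu^{(n)}_s,\mu_s\big)+d(\mu_s,\mu_t).
\]
Take the supremum over $t\le T$, let $n\to\infty$, and then let $k\to\infty$. The first term
vanishes by Proposition \ref{prop:equi}, the second because $s$ takes finitely many values for
each $k$, and the third by the uniform continuity of $\mu$ on $[0,T]$.

(c) For $f_z(x):=(x-z)^{-1}$, with $z\in\C_+$, we have
\[
\frac{f_z'(x)-f_z'(y)}{x-y}=\frac1{(x-z)(y-z)^2}+\frac1{(x-z)^2(y-z)}.
\]
Thus a continuous path $(\rho_t)$ starting from $\mu_0$ satisfies \eqref{eq:weak} for all $f_z$
if and only if $U_t:=G_{\rho_t}$ satisfies \eqref{eq:U}. The real and imaginary parts of $f_z$ are
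bounded together with all their derivatives, so uniqueness follows from Proposition
\ref{prop:unique}. Since $F_{v(t)}$ satisfies \eqref{eq:U} by the chain rule, we also see that
$\mu$ satisfies \eqref{eq:weak} for all $f_z$.

It remains to enlarge the class of test functions. The quotient in \eqref{eq:weak} equals
$\int_0^1f''(\theta x+(1-\theta)y)\,\ud\theta$, and $v'$ is integrable on $[0,t]$. So
\eqref{eq:weak} has the form
\begin{equation}\label{eq:Lambda}
\Ip{\mu_t,f}=\Ip{\mu_0,f}+\Ip{\Lambda_t,f''},
\end{equation}
where $\Lambda_t$ is a finite signed measure that does not depend on $f$. We know
\eqref{eq:Lambda} for the translates $P_\varepsilon(\cdot-u)=\frac1\pi\im f_{u+\ii\varepsilon}$ of
the Poisson kernel, and $P_\varepsilon,P_\varepsilon''\in L^1(\R)$. Suppose that $f,f',f''$ are
bounded. Integrating against $f(u)\,\ud u$ gives \eqref{eq:Lambda} for $P_\varepsilon*f$, whose
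second derivative is $P_\varepsilon*f''$. Letting $\varepsilon\to0$ gives \eqref{eq:Lambda} for
$f$, by bounded convergence.

If $f$ is as in (c) but unbounded, then \eqref{eq:Lambda} holds for $f^{[k]}:=k\arctan(f/k)$. Here
$|f^{[k]}|\le|f|$ and $f^{[k]}\to f$, while $(f^{[k]})''\to f''$ pointwise and boundedly. The same
applies to $\sqrt{1+f^2}$, which is therefore $\mu_t$-integrable by Fatou's lemma. Dominated
convergence now yields \eqref{eq:Lambda} for $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Fix $T>0$. The sets $\{z:\sup_{t\le T}|U_t(z)|\le k\}$, $k\in\N$, are closed in $\C_+$ and cover
it. By Baire's theorem, $U$ is bounded on $[0,T]\times D$ for some open disc $D\subset\C_+$, of
radius $2r$ say. (For Cauchy transforms this is immediate from \eqref{eq:basic}.) By Cauchy's
formula and dominated convergence, $U$ and $\partial_zU$ are jointly continuous on
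$[0,T]\times D$. By \eqref{eq:U}, $U$ is then continuously differentiable on $(0,T]\times D$. Let
$D'$ be the concentric disc of radius $r$, on which $\im z>r$. Choose $\delta>0$ such that
$|v(t)-v(s)|<r^2$ whenever $s,t\le T$ and $|t-s|\le\delta$.

Suppose that $U_a=F_{v(a)}$, and let $a<t\le\min(a+\delta,T)$ and $z\in D'$. For $s\in[a,t]$ put
\[
m:=F_{v(t)}(z),\qquad \zeta(s):=z+(v(t)-v(s))m,\qquad h(s):=U_s(\zeta(s))-m.
\]
Since $|m|<1/r$, the path $\zeta$ stays in $D$. Identity \eqref{eq:flow} says that $h(a)=0$, and
\eqref{eq:U} gives
\[
h'(s)=v'(s)\,(\partial_zU_s)(\zeta(s))\,h(s),\qquad a<s<t.
\]
The function $h$ is continuous on $[a,t]$ and the coefficient of this linear equation is
integrable, so $h(t)=0$. This means that $U_t=F_{v(t)}$ on $D'$, and hence on $\C_+$. Starting
from $a=0$, finitely many such steps cover $[0,T]$.
\end{proof}

\end{document}
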